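\documentclass[11pt]{llncs}
\usepackage{amsmath}
\usepackage{times}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Succinct Greedy Graph Drawing on an\\ Integer Grid in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein and Goodrich that every
connected $n$-vertex graph has a \emph{greedy} drawing in the hyperbolic plane
whose vertex positions take $O(\log n)$ bits each. Our drawing is given by a
single formula in the subtree sizes of a spanning tree, and its correctness
comes down to factoring one polynomial. The positions need no special encoding:
they are points of the upper half-plane model whose two coordinates are integers
between $0$ and $n^4$. The drawing can be computed in linear time, and distances
in it can be compared exactly with a constant number of integer operations.
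\end{abstract}

\section{Introduction}

A node of a communication network that holds a message must decide which of its
neighbors should receive it next. In \emph{geometric routing}, this decision is
made by consulting a drawing of the network. Each node is assigned a point of a
metric space, the point serves as its address, and the \emph{greedy} rule hands
the message to any neighbor that lies closer to the destination. The rule needs
no routing tables, but it fails at a node that has no such neighbor. It is the
job of the drawing to prevent this.

We use the definitions of Papadimitriou and Ratajczak~\cite{PR}. A path
$(v_0,\ldots,v_\ell)$ in a drawing is \emph{distance decreasing} if
\[
d(v_{i+1},v_\ell)<d(v_i,v_\ell)\qquad\mbox{for } 0\le i<\ell,
\]
and a drawing is \emph{greedy} if such a path leads from each vertex to each
other vertex. In a greedy drawing the rule above never gets stuck and never
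revisits a vertex, so every message is delivered. Since addresses travel in
message headers, we also want the drawing to be \emph{succinct}, meaning here
that each position is described by $O(\log n)$ bits. This is the least possible
order of growth for $n$ distinct addresses.

\subsection{Prior Related Work}

Greedy routing with virtual coordinates was proposed by Rao {\it et al.}~\cite{Rao}.
In the Euclidean plane, greedy drawings exist for all 3-connected planar
graphs, as conjectured in~\cite{PR} and proved by Leighton and Moitra~\cite{LM}
and by Angelini {\it et al.}~\cite{AFG}. Goodrich and Strash~\cite{GS} give a
succinct coordinate system for such drawings. Many trees, however, have no
Euclidean greedy drawing; N\"ollenburg and Prutkin~\cite{NP} characterize those
that do.

Kleinberg~\cite{K} showed that every connected graph can be drawn greedily in the
hyperbolic plane, by drawing a spanning tree so that hyperbolic lines separate its
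subtrees. Related tree drawings are given by Sarkar~\cite{S} and by Bl\"asius
{\it et al.}~\cite{BFKK}. Maymounkov~\cite{M} obtained $O(\log^2 n)$-bit positions
in three-dimensional hyperbolic space.

The closest work to ours is that of Eppstein and Goodrich~\cite{EG}. They prove
that every connected graph has a succinct greedy drawing in the hyperbolic plane
with its standard metric, that the drawing can be found in polynomial time, and
that distances can be calculated efficiently from the succinct positions. Their
proof contracts the heavy paths~\cite{ST} of a spanning tree, replaces the
resulting nodes by two levels of weight-balanced binary trees, and pads these
trees to make them ``autocratic.'' It then embeds the result in an auxiliary
dyadic tree metric space, and maps that space into the hyperbolic plane using
ideal heptagons and buffer zones.

\subsection{The Importance of Explicit Coordinates}

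The addresses in~\cite{EG} are names of points of the auxiliary space. They
cannot be replaced by small integer coordinates for the same hyperbolic points:
with buffer zones of width $\Theta(\log n)$, the drawing of a complete binary
tree has diameter $\Omega(\log^2 n)$, whereas an integer grid of polynomial size
in the upper half-plane has diameter $O(\log n)$. Drawing directly on such a grid
removes the auxiliary space from the proof. It also removes the decoding step
from the routing algorithm, which can apply the textbook distance formula to the
addresses themselves.

\subsection{Our Results}

We show that every connected $n$-vertex graph has a greedy drawing in the upper
half-plane model with integer coordinates between $0$ and $n^4$. The drawing is
constructed in linear time, and distances are compared in constant time. This
includes all parts of the result of Eppstein and Goodrich stated above.

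The proof has two lemmas and assumes only the formula for hyperbolic distance.
The first lemma says that a tree drawing is greedy if the bisectors of its edges
are nested in the pattern of the tree. This idea is not new: it underlies
Kleinberg's construction, and bisector arguments of this kind appear
in~\cite{BFKK,NP,S}. We also retain from~\cite{EG,ST} the ideas of singling out a
heaviest child and of allotting space according to subtree size. Our
contribution is the placement formula~(\ref{eq:place}) and its verification in the
second lemma. We do not know of an earlier construction that achieves a
polynomial grid.

\section{Nested Disks in the Upper Half-Plane}

We take the hyperbolic plane to be $H=\{(x,y): y>0\}$, and write $(x_v,y_v)$ for
the position of a vertex $v$. The distance from $v$ to a point $t=(\xi,\eta)$ of
$H$ is given by the standard formula~\cite[Section~7.2]{B}
\begin{equation}\label{eq:dist}
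\cosh d(v,t)=\frac{(\xi-x_v)^2+\eta^2+y_v^2}{2\,\eta\, y_v}.
\end{equation}
Thus, of two vertices, the one closer to $t$ is the one with the smaller value of
\[
F_v(\xi,\eta)=\frac{(\xi-x_v)^2+\eta^2}{y_v}+y_v .
\]
This function is defined on the whole Euclidean plane, including the $x$-axis.

Suppose that a rooted tree $T$ is drawn in $H$ with every child lower than its
parent. For a child $c$ of a vertex $p$, the difference $F_c-F_p$ has the form
$\alpha(\xi^2+\eta^2)+\beta\xi+\gamma$ with $\alpha=1/y_c-1/y_p>0$, and it is
negative at $c$. Hence the set on which it is negative is an open Euclidean disk
$D_c$ centered on the $x$-axis. The points of $H$ in $D_c$ are those strictly
closer to $c$ than to $p$, and the points of $H$ outside the closed disk
$\overline{D_c}$ are those strictly closer to $p$ than to $c$. The horizontal
diameter of $D_c$ is the open interval
\[
I_c=\{\xi : F_c(\xi,0)<F_p(\xi,0)\}.
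\]

\begin{lemma}\label{lem:nest}
Suppose that siblings always have disjoint intervals, and that $I_c\subseteq I_p$
whenever $c$ is a child of a non-root vertex $p$. Then every simple path in $T$ is
distance decreasing.
\end{lemma}

\begin{proof}
Disks centered on the $x$-axis are disjoint or nested whenever their horizontal
diameters are. For adjacent vertices $u$ and $v$, let $W(u,v)$ be the set of
points of $H$ strictly closer to $v$ than to $u$. Every simple path $(u,v,w)$ in
$T$ satisfies
\[
W(v,w)\subseteq W(u,v).
\]
Indeed, if the path goes down twice, this follows from $D_w\subseteq D_v$. If it
goes up twice, it follows from $\overline{D_u}\subseteq\overline{D_v}$. If it goes
up and then down, the open disk $D_w$ is disjoint from $D_u$, and therefore from
$\overline{D_u}$. So, for any simple path $(v_0,\ldots,v_\ell)$ with $\ell\ge1$,
\[
v_\ell\in W(v_{\ell-1},v_\ell)\subseteq\cdots\subseteq W(v_1,v_2)\subseteq W(v_0,v_1),
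\]
which says that each step gets strictly closer to $v_\ell$.
\end{proof}

It remains to solve a packing problem for intervals on a line.

\section{Placing a Tree by Its Subtree Sizes}

Let $T$ be a rooted tree with $n$ vertices, and let $n(v)$ be the size of the
subtree consisting of $v$ and its descendants. Order the children of each vertex
so that one with the largest subtree comes first. For a child $c$ of a vertex
$p$, write
\[
m=n(p),\qquad k=n(c),\qquad
a=\sum_{c'\ \mathrm{an\ earlier\ sibling\ of}\ c} n(c'),\qquad b=a+k .
\]
We place the root at $(0,n^4)$ and, working from the top down, set
\begin{equation}\label{eq:place}
x_c=x_p+m^2ab,\qquad y_c=k^4 .
\end{equation}
This is the whole construction. Every vertex $v$ has height $n(v)^4$, so children
are lower than their parents. A first child has $a=0$ and lies directly below its
parent. For any other child, the ordering gives
\begin{equation}\label{eq:light}
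k\le a<b<m,\qquad\mbox{and hence}\qquad 2k<m .
\end{equation}

To see that the intervals $I_c$ fit together, give each vertex $v$ a
\emph{shadow} $J_v=(x_v-y_v,\;x_v+y_v)$, and give each child $c$ of $p$ a
\emph{slot}
\[
S_c=\begin{cases}
(x_p-m^2b^2,\; x_p+m^2b^2) & \mbox{if $c$ is the first child,}\\
(x_p+m^2a^2,\; x_p+m^2b^2) & \mbox{otherwise.}
\end{cases}
\]
The value of $b$ for one child is the value of $a$ for the next, so each slot
begins where the previous one ends. Since $b<m$ and $y_p=m^4$, the slots of the
children of $p$ are therefore disjoint open subintervals of $J_p$.

\begin{lemma}\label{lem:slot}
Every non-root vertex $c$ satisfies $J_c\subseteq I_c\subseteq S_c$.
\end{lemma}

\begin{proof}
Translate horizontally so that the parent $p$ of $c$ has $x_p=0$. Then $I_c$ is
the set of $\xi$ at which
\[
g(\xi)=\frac{(\xi-m^2ab)^2}{k^4}+k^4-\frac{\xi^2}{m^4}-m^4
\]
is negative.

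If $c$ is the first child, then $a=0$, $b=k$, and
$g(\xi)=(m^4-k^4)\bigl(\xi^2/(mk)^4-1\bigr)$. So $I_c=(-m^2k^2,m^2k^2)=S_c$,
and this interval contains $J_c=(-k^4,k^4)$.

Otherwise, (\ref{eq:light}) holds. For $\xi\in J_c$ we have $|\xi-m^2ab|<k^4$, so
$g(\xi)<2k^4-m^4<0$. Thus $J_c\subseteq I_c$. The endpoints of $S_c$ are $m^2z^2$
for $z\in\{a,b\}$. For both values of $z$ we have $|z^2-ab|=zk$, and so
\[
g(m^2z^2)=\frac{m^4z^2}{k^2}+k^4-z^4-m^4
=(z^2-k^2)\left(\frac{m^4}{k^2}-z^2-k^2\right).
\]
The first factor is nonnegative because $z\ge k$. The second is positive because
$m^4/k^2>4m^2>z^2+k^2$. Hence the interval $I_c$ contains neither endpoint of
$S_c$. As it does contain the point $x_c=m^2ab$ of $S_c$, it lies within $S_c$.
\end{proof}

\section{Succinct Greedy Embedding on the Grid}

We now apply the construction to a spanning tree. In our time bounds, an
arithmetic operation on $O(\log n)$-bit integers takes unit time; in the bit
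model, the bounds grow by a polylogarithmic factor.

\begin{theorem}
Every connected $n$-vertex graph $G$ has a greedy drawing in the hyperbolic plane
$H$ in which all coordinates are integers with $0\le x_v<n^4$ and
$1\le y_v\le n^4$. In particular, each position takes $O(\log n)$ bits. The drawing
can be computed in time linear in the size of $G$. From the positions alone, the
hyperbolic cosine of the distance between two vertices can be computed exactly,
and two distances can be compared exactly, in constant time.
\end{theorem}

\begin{proof}
Choose a rooted spanning tree $T$ of $G$ and place it by~(\ref{eq:place}). By
Lemma~\ref{lem:slot}, siblings have disjoint intervals, because they have
disjoint slots. For a child $c$ of a non-root vertex $p$, the same lemma gives
\[
I_c\subseteq S_c\subseteq J_p\subseteq I_p .
\]
By Lemma~\ref{lem:nest}, every simple path in $T$ is distance decreasing. These
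paths belong to $G$ and join all pairs of its vertices, so the vertices have
distinct positions and the drawing of $G$ is greedy.

The coordinates are integers, with $x_v\ge0$ and $1\le y_v\le n^4$. Since
$J_c\subseteq S_c\subseteq J_p$ for each child $c$ of each vertex $p$, every $x_v$
lies in the shadow of the root, so $x_v<n^4$.

One graph search finds $T$. One bottom-up pass finds the subtree sizes and a
largest child of each vertex, and one top-down pass evaluates~(\ref{eq:place}),
keeping $a$ as a running sum. Finally, (\ref{eq:dist}) expresses the hyperbolic
cosine of the distance between two vertices as a quotient of positive integers
less than $3n^8$. Since $\cosh$ is increasing on $[0,\infty)$, this quotient
determines the distance, and two distances are compared by cross-multiplying
their quotients.
\end{proof}

\raggedright
\end{document}
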